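\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Om}{\Omega}
\newcommand{\X}{{\mathcal X}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\no}{\noindent}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}

\title[Critical integrability for two-phase conductivities]
{Critical gradient integrability for planar two-phase conductivities without convex integration}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Nesi, Palombaro and Ponsiglione determined the optimal integrability exponent for the gradient of solutions to $\Div(\sigma\nabla u)=0$ in the plane, when $\sigma$ takes two prescribed positive definite values. We give a short proof of their theorem. The upper bound comes, as in their work, from Astala's theorem. For the optimality we apply Baire's theorem to the arrangement of the phases and let the Dirichlet problem supply the solution. What remains is an energy estimate, the formula for a simple laminate and one scalar inequality. The proof also shows that a generic arrangement is critical in every ball, for every boundary datum apart from an explicit family of affine ones.
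\vskip.1truecm
\no Keywords: two-phase composites, gradient integrability, Beltrami system, laminates, Baire category.

\no 2020 Mathematics Subject Classification: 35B65, 35B27, 30C62.
\end{abstract}

\maketitle
{\small \tableofcontents}

\section{Introduction}

Throughout, $\Om\subset\R^2$ is a bounded, simply connected Lipschitz domain, and $\sigma_1\ne\sigma_2$ are real $2\times2$ matrices which are positive definite, i.e., $\sigma_i\xi\cdot\xi>0$ for $\xi\neq0$. They need not be symmetric. A measurable set $E\subset\Om$, called a {\it geometry}, defines the two-phase conductivity $\sigma_E:=\chi_E\,\sigma_1+\chi_{\Om\setminus E}\,\sigma_2$. We consider weak solutions $u\in H^1_{loc}(\Om)$ of
\begin{equation}\label{pde}
\Div(\sigma_E\nabla u)=0\quad\text{in }\Om,
\end{equation}
and ask how integrable $\nabla u$ is in the worst geometry. For $K>1$ we write
$$
p_K:=\frac{2K}{K-1}.
$$

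Astala \cite{A} proved that the differential of a planar $K$-quasiregular map is in $L^p_{loc}$ for all $p<p_K$, and Leonetti and Nesi \cite{LN} drew the consequences for symmetric conductivities. On the basis of a laminate computation, Milton \cite{Mi} had conjectured that $p_K$ is the threshold already for the isotropic phases $KI$ and $K^{-1}I$. Faraco \cite{F} confirmed this by introducing staircase laminates. Astala, Faraco and Sz\'ekelyhidi \cite{AFS} then obtained a single solution whose gradient is not in $L^{p_K}$ on any ball.

Arbitrary pairs of phases were treated by Nesi, Palombaro and Ponsiglione \cite{NPP}. To state their result, let $J$ be the counterclockwise rotation by $\pi/2$. Write a positive definite matrix as $\sigma=\Sigma+bJ$ with $\Sigma$ symmetric, and set
\begin{equation}\label{GH}
d:=\sqrt{\det\Sigma},\qquad G(\sigma):=d\,\Sigma^{-1},\qquad
H(\sigma):=\frac1d\begin{pmatrix}d^2+b^2&b\\ b&1\end{pmatrix}.
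\end{equation}
The matrices $G_i:=G(\sigma_i)$ and $H_i:=H(\sigma_i)$ are symmetric and positive definite, with determinant one. The relevant constant is the least distortion that can be reached by linear changes of variables,
\begin{equation}\label{Kmin}
K^{min}:=\min_{A,T\in SL(2)}\ \max_{i=1,2}\ \|T^tG_iT\|\,\|A^tH_iA\|,
\end{equation}
where $\|\cdot\|$ is the operator norm. It is larger than one, and we compute it in Section~\ref{sec:general}.

Let $\X$ be the set of geometries modulo null sets, with the distance $|E\triangle E'|$. This is a complete metric space, being a closed subset of $L^1(\Om)$. We call $\varphi\in H^1(\Om)$ a {\it trivial datum} if its trace is that of an affine function $\ell$ with $\sigma_1\nabla\ell=\sigma_2\nabla\ell$. Such an $\ell$ solves \eqref{pde} in every geometry.

\begin{theorem}\label{main}
Let $K=K^{min}$.
\begin{itemize}
\item[i)] For every $E\in\X$, every solution $u\in H^1_{loc}(\Om)$ of \eqref{pde} has $\nabla u\in L^p_{loc}(\Om)$ for all $p\in[2,p_K)$.
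\item[ii)] Let $\varphi\in H^1(\Om)$ be a nontrivial datum, for instance $\varphi(x)=\xi\cdot x$ with $\sigma_1\xi\neq\sigma_2\xi$. Let $u_E\in\varphi+H^1_0(\Om)$ be the solution of \eqref{pde}. Then, for all $E$ in a residual, hence nonempty, subset of $\X$,
\begin{equation}\label{blow}
\int_B|\nabla u_E|^{p_K}\,dx=\infty\qquad\text{for every ball }B\subset\Om.
\end{equation}
\end{itemize}
\end{theorem}

The main theorem of \cite{NPP} (Theorems 1.3 and 5.1 in the arXiv version of January 2012) consists of i) and of \eqref{blow} for one geometry and one affine datum. Our proof of i) is essentially theirs: we change variables and apply Astala's theorem. That theorem is the only deep result we quote, and it plays no role in ii). The simplification concerns ii).

The proofs of ii) in \cite{AFS,NPP} solve a differential inclusion by convex integration. One identifies the quasiconvex hull of a suitable set of matrices and builds staircase laminates from every point of its interior. These are realized by piecewise affine maps whose gradients stay in the interior, and exact solutions are found as points of continuity of a Baire-one map, following Kirchheim \cite{Ki}. Anisotropic phases require in addition an auxiliary cone and a search for rank-one connections. A general toolbox for staircase laminates was developed by Kleiner, M\"uller, Sz\'ekelyhidi and Xie \cite{KMSX}, who point out that it does not apply directly to this problem. Buchowiec, Kamthorntaksina, Mazowiecka, Schikorra and Vincent \cite{BKMSV} extended it and gave a streamlined proof of the example of \cite{AFS}, with divergence of the integral over the whole domain. This is the closest simplification we know of. It again uses infinite laminates confined to an open set of matrices and an iterative removal of errors.

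We avoid all these constructions by taking the geometry as the unknown. Every geometry already has an exact solution, by the Lax--Milgram lemma, and this solution depends continuously on $E\in\X$. By Baire's theorem it is enough to exclude a bound $\int_B|\nabla u_E|^{p_K}\le N$ on an open subset of $\X$. Such a bound would be inherited by finely layered mixtures of the phases, with a weight $m$ recording how much the mixture amplifies the field. The supremum $M$ of these weights, over the mixtures with unit conductivity in a suitable direction, would be finite. But two more layerings give $M\ge M+c\eps+O(\eps^2)$ with $c>0$, which is absurd.

Several ingredients are borrowed. The reduction to diagonal phases is from \cite{NPP}. Lemma~\ref{layer} is the classical lamination formula with its corrector, due to Murat and Tartar (see \cite{T}), and Lipton \cite{L} used correctors to bound $L^p$ norms of fields from below. The two layerings just mentioned are one step of the staircase of Milton and Faraco. Working with an extremal quantity in place of an explicit iteration is a standard device of the Bellman function method; see \cite{BSV} for its relation to laminates. What we believe to be new is the category argument on geometries, the way it combines with these ingredients, and the resulting generic statement. The proof does not exhibit a geometry, nor does it give the lower bounds on distribution functions obtained in \cite{BKMSV}.

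\section{Conductivities and the Beltrami system}\label{sec:beltrami}

\no In this section we collect the standard facts that turn \eqref{pde} into a first order system.

\subsection{Stream functions and planes of matrices}
For a positive definite matrix $\sigma$, let $L(\sigma)$ be the plane of $2\times2$ matrices with rows $\xi$ and $J\sigma\xi$, where $\xi\in\R^2$. The determinant of such a matrix is $\sigma\xi\cdot\xi$. Conversely, let $L$ be a two-dimensional space of matrices with $\det>0$ on $L\setminus\{0\}$. An element of $L$ is determined by its first row, so $L=L(\sigma)$ for a unique $\sigma$, which is positive definite.

Since $\Om$ is simply connected, $u$ solves $\Div(\sigma\nabla u)=0$ if and only if it has a {\it stream function} $v$, i.e., $\nabla v=J\sigma\nabla u$. Equivalently, $D(u,v)\in L(\sigma)$ almost everywhere. If $u\in H^1(\Om)$, then $v\in H^1(\Om)$.

\subsection{Distortion and higher integrability}

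\begin{lemma}\label{planes}
Let $G=G(\sigma)$ and $H=H(\sigma)$. Then
\begin{equation}\label{beltrami}
L(\sigma)=\{F:\ F^tHF=(\det F)\,G\},
\end{equation}
and every $F\in L(\sigma)$ satisfies $\|F\|^2\le\|G\|\,\|H\|\det F$.
\end{lemma}

\begin{proof}
The right-hand side of \eqref{beltrami} consists of the matrices $F=H^{-1/2}CG^{1/2}$ with $C^tC=(\det C)I$, i.e., with $C$ a multiple of a rotation. It is therefore a plane. The stated inequality holds on it, because $\|C\|^2=\det C=\det F$ and $\|H^{-1}\|=\|H\|$. It remains to see that this plane contains $L(\sigma)$. Let $F$ have rows $\xi$ and $J\sigma\xi=J\Sigma\xi-b\xi$, and put $\zeta=\Sigma^{1/2}\xi$. Then $\det F=|\zeta|^2$ and $J\Sigma\xi=d\,\Sigma^{-1/2}J\zeta$, whence
$$
F^tHF=d\,\xi\otimes\xi+d^{-1}J\Sigma\xi\otimes J\Sigma\xi
=d\,\Sigma^{-1/2}(\zeta\otimes\zeta+J\zeta\otimes J\zeta)\Sigma^{-1/2}=|\zeta|^2G.\qedhere
$$
\end{proof}

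The following is Astala's theorem \cite{A}; see also \cite[Chapter 13]{AIM}. It is now also a consequence of the solution of Iwaniec's conjecture in \cite{Ag}.

\begin{theorem}\label{astala}
Let $K>1$ and let $f\in H^1_{loc}(\Om;\R^2)$ satisfy $\|Df\|^2\le K\det Df$ a.e. Then $Df\in L^p_{loc}(\Om)$ for all $p\in[2,p_K)$.
\end{theorem}

\section{Critical geometries for diagonal phases}\label{sec:diagonal}

\no In this section we fix $K>1$ and
\begin{equation}\label{taus}
\tau_1=\diag(K,S_1),\qquad\tau_2=\diag(K^{-1},S_2),\qquad S_1,S_2\in[K^{-1},K].
\end{equation}
The reduction in Section~\ref{sec:general} mixes $u$ with its stream function. To keep the Dirichlet condition on $u$ itself, we carry along a matrix $A$. On a first reading one may take $A=I$, so that $\sigma_i=\tau_i$.

\begin{theorem}\label{diagonal}
Assume that $L(\sigma_i)=A\,L(\tau_i)$ for $i=1,2$ and some $A\in SL(2)$. Let $\varphi$ be a nontrivial datum. Then \eqref{blow} holds for all $E$ in a residual subset of $\X$.
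\end{theorem}

By a {\it diagonal field} we mean $\tau=\diag(s,t)$, where $s,t:\Om\to[K^{-1},K]$ are measurable and take finitely many values. By Section~\ref{sec:beltrami} we have $A\,L(\tau(x))=L(\hat\tau(x))$, where $\hat\tau$ takes finitely many positive definite values. Let $u\in\varphi+H^1_0(\Om)$ solve $\Div(\hat\tau\nabla u)=0$, let $v$ be a stream function of $u$, and set $f_\tau=(w_\tau,z_\tau):=A^{-1}(u,v)$. Then $f=f_\tau=(w,z)\in H^1(\Om;\R^2)$ satisfies
\begin{gather}
\nabla z=J\tau\nabla w,\qquad\text{that is,}\qquad \partial_1z=-t\,\partial_2w,\quad\partial_2z=s\,\partial_1w,\label{system}\\
(Af)_1-\varphi\in H^1_0(\Om).\label{bc}
\end{gather}
If $\tau=\chi_E\tau_1+\chi_{\Om\setminus E}\tau_2$ we write $w_E$ for $w_\tau$. In this case $\hat\tau=\sigma_E$ and $u=u_E$, so that
\begin{equation}\label{compare}
|\nabla w_E|\le C|\nabla u_E|\quad\text{a.e. in }\Om.
\end{equation}

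\subsection{Three lemmas on the Dirichlet problem}
The first lemma says that an approximate solution is close to the exact one.

\begin{lemma}\label{energy}
Let $\tau$ be a diagonal field and let $\tilde f=(\tilde w,\tilde z)\in H^1(\Om;\R^2)$ satisfy \eqref{bc}. Then
$$
\|\nabla\tilde w-\nabla w_\tau\|_{L^2}\le K\,\|\nabla\tilde z-J\tau\nabla\tilde w\|_{L^2}.
$$
In particular, if diagonal fields $\tau^n$ converge to $\tau$ in $L^1$, then $\nabla w_{\tau^n}\to\nabla w_\tau$ in $L^2$.
\end{lemma}

\begin{proof}
Put $(\alpha,\beta):=\tilde f-f_\tau$ and $e:=\nabla\tilde z-J\tau\nabla\tilde w=\nabla\beta-J\tau\nabla\alpha$. The map $A(\alpha,\beta)$ has the same Jacobian as $(\alpha,\beta)$, and its first component is in $H^1_0(\Om)$. Hence
$$
0=\int_\Om J\nabla\alpha\cdot\nabla\beta=\int_\Om\tau\nabla\alpha\cdot\nabla\alpha+\int_\Om J\nabla\alpha\cdot e
\ \ge\ K^{-1}\|\nabla\alpha\|^2_{L^2}-\|\nabla\alpha\|_{L^2}\|e\|_{L^2}.
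$$
For the last assertion, apply the estimate to $\tau^n$ with $\tilde f=f_\tau$. Then $e=J(\tau-\tau^n)\nabla w_\tau$, which tends to zero in $L^2$ by dominated convergence.
\end{proof}

Let $\theta\in(0,1)$ and $j\in\{1,2\}$. The {\it $(j,\theta)$-mixture} of two pairs $(s',t')$ and $(s'',t'')$ in $[K^{-1},K]^2$ is the pair $(s,t)\in[K^{-1},K]^2$ given by
\begin{equation}\label{mix}
\begin{aligned}
\frac1s&=\frac\theta{s'}+\frac{1-\theta}{s''},&\qquad t&=\theta t'+(1-\theta)t''&\qquad&\text{if }j=1,\\
s&=\theta s'+(1-\theta)s'',&\frac1t&=\frac\theta{t'}+\frac{1-\theta}{t''}&&\text{if }j=2.
\end{aligned}
\end{equation}

\begin{lemma}\label{layer}
Let $\tau=\diag(s,t)$ be a diagonal field such that, on a measurable set $U\subset\Om$, the pair $(s,t)$ is the $(j,\theta)$-mixture of the constant pairs $(s',t')$ and $(s'',t'')$. Let $U_n:=\{x\in U:\ nx_j\in\mathbb Z+[0,\theta)\}$, and let $\tau^n=\diag(s_n,t_n)$ be equal to $\diag(s',t')$ on $U_n$, to $\diag(s'',t'')$ on $U\setminus U_n$, and to $\tau$ on $\Om\setminus U$. Then
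$$
\partial_1w_{\tau^n}-q_n\,\partial_1w_\tau\to0\ \text{ in }L^2(\Om),\qquad\text{where }\
q_n:=\begin{cases}s/s_n&\text{if }j=1,\\ 1&\text{if }j=2.\end{cases}
$$
\end{lemma}

\begin{proof}
If $\rho:\R\to\R$ is bounded and periodic with mean zero, and $\psi\in L^2(\Om)$, then the $L^2$ distance of the field $\rho(nx_j)\psi\,e_j$ from $\nabla H^1_0(\Om)$ tends to zero. Indeed, by density we may assume $\psi\in C_c^\infty(\Om)$. The field then differs by $O(1/n)$ from the gradient of $n^{-1}R(nx_j)\psi$, where $R$ is a bounded primitive of $\rho$.

Write $f_\tau=(w,z)$ and let $j=1$. By \eqref{mix}, the functions $s/s_n-1$ and $t_n/t-1$ have the form $\rho(nx_1)\chi_U$ with $\rho$ as above. Hence there are maps $(\tilde w_n,\tilde z_n)\in f_\tau+H^1_0(\Om;\R^2)$ such that, up to errors tending to zero in $L^2$,
$$
\nabla\tilde w_n=\Big(\frac s{s_n}\,\partial_1w,\ \partial_2w\Big),\qquad
\nabla\tilde z_n=\Big(\frac{t_n}t\,\partial_1z,\ \partial_2z\Big).
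$$
For $j=2$ we use $t/t_n-1$ and $s_n/s-1$ in the same way, and obtain
$$
\nabla\tilde w_n=\Big(\partial_1w,\ \frac t{t_n}\,\partial_2w\Big),\qquad
\nabla\tilde z_n=\Big(\partial_1z,\ \frac{s_n}s\,\partial_2z\Big).
$$
In both cases \eqref{system} gives $\nabla\tilde z_n-J\tau^n\nabla\tilde w_n\to0$ in $L^2$. By Lemma~\ref{energy}, $\nabla w_{\tau^n}-\nabla\tilde w_n\to0$ in $L^2$.
\end{proof}

The third lemma ensures that there is a field to amplify. It is the only place where we use that $\varphi$ is nontrivial.

\begin{lemma}\label{nonzero}
Let $D$ be obtained from $\Om$ by removing finitely many disjoint closed disks contained in $\Om$. Let $\tau$ be a diagonal field which is constant on $D$ and equal to $\tau_1$ or to $\tau_2$ on each disk, both cases occurring. Then $\partial_1w_\tau$ does not vanish identically on any nonempty open subset of $D$.
\end{lemma}

\begin{proof}
On an open set where $\tau=\diag(s,t)$ is constant, \eqref{system} shows that both components of $f_\tau=(w,z)$ are annihilated by $s\,\partial_1^2+t\,\partial_2^2$. In particular they are real analytic in the connected set $D$. Suppose that $\partial_1w=0$ on an open subset of $D$, hence on $D$. Then $\partial_2^2w=0$ in $D$, so $\nabla w$ is constant there, and by \eqref{system} so is $\nabla z$. Thus $f_\tau$ agrees on $D$ with an affine map. It agrees with the same map on each disk, by uniqueness for the Dirichlet problem with constant coefficients. So $Df_\tau$ is a constant matrix in $L(\tau_1)\cap L(\tau_2)$, and $A\,Df_\tau\in L(\sigma_1)\cap L(\sigma_2)$. This means that the affine function $\ell=(Af_\tau)_1$ satisfies $\sigma_1\nabla\ell=\sigma_2\nabla\ell$. By \eqref{bc}, $\varphi$ is trivial, a contradiction.
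\end{proof}

\subsection{Proof of Theorem \ref{diagonal}}
Write $p=p_K$. For a ball $B\subset\Om$ and $N\in\mathbb N$, the set
$$
\F(B,N):=\Big\{E\in\X:\ \int_B|\partial_1w_E|^p\,dx\le N\Big\}
$$
is closed, by Lemma~\ref{energy} and Fatou's lemma. We will show that its interior is empty. The union of these sets, over all $N$ and all balls with rational center and radius, is then meager. By \eqref{compare}, every $E$ outside this union satisfies \eqref{blow}.

Suppose instead that $\F(B,N)$ contains all $E$ with $|E\triangle E_0|<2\delta$. Perturbing $E_0$ and decreasing $\delta>0$, we may assume that $E_0$ and $\Om\setminus E_0$ have measure larger than $2\delta$.

\medskip
{\bf Step 1} ({\it A region where the geometry is free}).
Choose compact sets $C_1\subset E_0$ and $C_2\subset\Om\setminus E_0$ with $|\Om\setminus(C_1\cup C_2)|<\delta$. By Vitali's covering theorem there are finitely many disjoint closed disks in $\Om$ whose complement $D$ in $\Om$ has measure less than $\delta$. We take them smaller than $B$, and so small that none meets both $C_1$ and $C_2$. Since $B$ is connected, $B\cap D\neq\emptyset$.

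Let $Q_1$ be the union of the disks that meet $C_1$, and $Q_2$ the union of the others. Both are nonempty, as $|C_i|>\delta>|D|$. Any $E$ with $Q_1\subset E\subset\Om\setminus Q_2$ coincides with $E_0$ on $(C_1\cup C_2)\setminus D$, and therefore belongs to $\F(B,N)$.

We call a triple $(s,t,m)\in[K^{-1},K]^2\times[0,\infty)$ {\it admissible} if
\begin{equation}\label{adm}
\int_{B\setminus U}|\partial_1w_\tau|^p\,dx+m\int_{B\cap U}|\partial_1w_\tau|^p\,dx\le N
\end{equation}
for every measurable $U\subset D$ and every diagonal field $\tau$ such that
\begin{equation}\label{competitor}
\tau=\diag(s,t)\ \text{ on }U,\qquad\tau\in\{\tau_1,\tau_2\}\ \text{ on }D\setminus U,\qquad\tau=\tau_i\ \text{ on }Q_i\quad(i=1,2).
\end{equation}
We have just seen that $(K,S_1,1)$ and $(K^{-1},S_2,1)$ are admissible.

\medskip
{\bf Step 2} ({\it Layering with a pure phase}).
Let $(s',t',m')$ be admissible, let $\diag(s'',t'')$ be $\tau_1$ or $\tau_2$, and let $(s,t)$ be the $(j,\theta)$-mixture of $(s',t')$ and $(s'',t'')$. We claim that $(s,t,m)$ is admissible for
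\begin{equation}\label{weight}
m:=\begin{cases}\theta\,(s/s')^p\,m'+(1-\theta)(s/s'')^p&\text{if }j=1,\\ \theta m'+1-\theta&\text{if }j=2.\end{cases}
\end{equation}
Take $U$ and $\tau$ as in \eqref{competitor}, and let $U_n$, $\tau^n$, $q_n$ be as in Lemma~\ref{layer}. By that lemma, $\zeta_n:=\partial_1w_{\tau^n}/q_n$ tends to $\partial_1w_\tau$ in $L^2$. Testing the admissibility of $(s',t',m')$ with $U_n$ and $\tau^n$, we get
$$
\int_B\mu_n|\zeta_n|^p\,dx\le N,\qquad\text{where }\ \mu_n:=q_n^p\,\big(m'\chi_{U_n}+\chi_{\Om\setminus U_n}\big).
$$
The weights $\mu_n$ converge weakly$^*$ in $L^\infty$ to $\mu:=m\chi_U+\chi_{\Om\setminus U}$. For each $R>0$, the functions $\min\{|\zeta_n|,R\}^p$ converge in $L^1$. Hence $\int_B\mu\min\{|\partial_1w_\tau|,R\}^p\,dx\le N$, and letting $R\to\infty$ gives \eqref{adm}.

\medskip
{\bf Step 3} ({\it The extremal weight is finite}).
Set
$$
M:=\sup\{m:\ (1,t,m)\text{ is admissible for some }t\}.
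$$
The set on the right is nonempty by Step 2, since a suitable mixture of the two phases has $s=1$. If $M=\infty$, there are admissible triples $(1,t_n,m_n)$ with $m_n\to\infty$ and $t_n\to t$. We use \eqref{adm} with $U=D$ and pass to the limit by Lemma~\ref{energy}. This gives $\partial_1w_\tau=0$ on $B\cap D$, for the field $\tau$ equal to $\diag(1,t)$ on $D$ and to $\tau_i$ on $Q_i$. Lemma~\ref{nonzero} excludes this, so $M<\infty$.

\medskip
{\bf Step 4} ({\it Two layerings increase the extremal weight}).
Let $r\in(K^{-1},1)$ and
$$
\theta:=\frac{r-K^{-1}}{1-K^{-1}}\in(0,1),\qquad\eta:=\frac{1-K^{-1}}{r^{-1}-K^{-1}}\in(0,1).
$$
Start from an admissible triple $(1,t,m)$. Its $(2,\theta)$-mixture with the phase $\tau_2$ has first entry $r$ and weight $\theta m+1-\theta$. The $(1,\eta)$-mixture of the result with the phase $\tau_1$ has first entry $1$ again and, by \eqref{weight}, weight at least $\eta r^{-p}(\theta m+1-\theta)$. Therefore
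\begin{equation}\label{key}
M\ \ge\ \eta\,r^{-p}\,(\theta M+1-\theta).
\end{equation}
Put $r=1-\eps$ and $c:=K/(K-1)$, so that $p=2c$. As $\eps\to0^+$,
$$
\theta=1-c\eps,\qquad\eta=1-c\eps+O(\eps^2),\qquad r^{-p}=1+2c\eps+O(\eps^2).
$$
Thus $\theta\eta r^{-p}=1+O(\eps^2)$, and \eqref{key} becomes $M\ge M+c\eps+O(\eps^2)$. This is false for small $\eps$, and the theorem is proved.\qed

\section{Arbitrary two-phase conductivities}\label{sec:general}

\no We now bring any pair of phases to the form \eqref{taus} and deduce the main theorem.

\subsection{The normal form and the value of $K^{min}$}
The matrices $G_1^{-1}G_2$ and $H_1^{-1}H_2$ have positive eigenvalues and determinant one. Denote their largest eigenvalues by $g^2$ and $h^2$, with $g,h\ge1$.

\begin{proposition}\label{normal}
We have $K^{min}=gh>1$. Moreover, there are $A,T\in SL(2)$ such that
\begin{equation}\label{normalform}
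L(\sigma_i)\,T=A\,L(\tau_i),\qquad i=1,2,
\end{equation}
where $\tau_1,\tau_2$ are as in \eqref{taus} with $K=gh$, $S_1=h/g$ and $S_2=g/h$.
\end{proposition}

\begin{proof}
Diagonalizing $G_1$ and $G_2$ simultaneously as quadratic forms, we find an element of $SL(2)$ which turns them into $I$ and $\diag(g^2,g^{-2})$. Multiply it on the right by $\diag(g^{-1/2},g^{1/2})$, and treat $H_1,H_2$ similarly. We obtain $T,A\in SL(2)$ with
\begin{align*}
T^tG_1T&=\diag(g^{-1},g),& A^tH_1A&=\diag(h,h^{-1}),\\
T^tG_2T&=\diag(g,g^{-1}),& A^tH_2A&=\diag(h^{-1},h).
\end{align*}
By \eqref{GH} these matrices are $G(\tau_i)$ and $H(\tau_i)$, so \eqref{normalform} follows from \eqref{beltrami}. If $gh=1$, then $\tau_1=\tau_2$ and hence $\sigma_1=\sigma_2$, which we excluded.

This choice of $A$ and $T$ shows that $K^{min}\le gh$. For arbitrary $A,T\in SL(2)$, the number $g^2$ is an eigenvalue of $(T^tG_1T)^{-1}(T^tG_2T)$. Inversion preserves the norm in $SL(2)$, so $g^2\le\|T^tG_1T\|\,\|T^tG_2T\|$. Likewise $h^2\le\|A^tH_1A\|\,\|A^tH_2A\|$. Multiplying the two inequalities, we see that the maximum in \eqref{Kmin} is at least $gh$.
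\end{proof}

\subsection{Proof of Theorem \ref{main}}
Let $A$, $T$ and $\tau_i$ be as in Proposition~\ref{normal}.

i) Let $v$ be a stream function of $u$ and set $f(x):=A^{-1}(u,v)(Tx)$ on $T^{-1}\Om$. By \eqref{normalform}, $Df\in L(\tau_1)\cup L(\tau_2)$ a.e. Since $\|G(\tau_i)\|\,\|H(\tau_i)\|=gh=K$, Lemma~\ref{planes} gives $\|Df\|^2\le K\det Df$, and Theorem~\ref{astala} applies.

ii) The substitution $u\mapsto u\circ T$ replaces $\Om$, $E$, $\varphi$ and $\sigma_i$ by $T^{-1}\Om$, $T^{-1}E$, $\varphi\circ T$ and $\tilde\sigma_i:=T^{-1}\sigma_i(T^t)^{-1}$. It preserves the distance between geometries and the nontriviality of the datum. It also preserves \eqref{blow}, which says that $\nabla u_E$ is not in $L^{p_K}$ on any nonempty open set. From $T^tJ=JT^{-1}$ we get $L(\tilde\sigma_i)=L(\sigma_i)T=A\,L(\tau_i)$, so Theorem~\ref{diagonal} applies.\qed

\subsection{Computing the exponent}
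Write $\sigma_i=\Sigma_i+b_iJ$ and $d_i=\sqrt{\det\Sigma_i}$. Taking the traces of $G_1^{-1}G_2$ and $H_1^{-1}H_2$, we find that $K^{min}=gh$, where $g,h\ge1$ are determined by
\begin{equation}\label{formula}
g^2+g^{-2}=\frac{d_2}{d_1}\tr\big(\Sigma_1\Sigma_2^{-1}\big),\qquad
h^2+h^{-2}=\frac{d_1^2+d_2^2+(b_1-b_2)^2}{d_1d_2}.
\end{equation}
This is the explicit formula of \cite{NPP}.

\begin{remark}
For $\sigma_1=KI$ and $\sigma_2=K^{-1}I$, \eqref{formula} gives $g=1$ and $h=K$, which is the case studied in \cite{AFS}. For $\sigma_{1,2}=\lambda I\pm\sqrt{1-\lambda^2}\,J$ with $\lambda\in(0,1)$, it gives $g=1$ and $h+h^{-1}=2/\lambda$. Hence $K^{min}=(1+\sqrt{1-\lambda^2})/\lambda$, and we recover the extremal nonsymmetric example of \cite{NPP}. In both cases $\sigma_1-\sigma_2$ is invertible, so a generic geometry satisfies \eqref{blow} for any given nonconstant boundary datum.
\end{remark}

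\end{document}
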